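\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\M}{\mathcal M}
\newcommand{\Kb}{\mathcal K_b}
\newcommand{\Ent}{\mathcal H}
\newcommand{\Rem}{\mathcal R}
\newcommand{\dd}{\mathrm d}
\newcommand{\I}{\mathrm I}
\newcommand{\divg}{\operatorname{div}}

\title{A Short Entropy Proof of the Sharp Diffusive Limit\\ for Singular Nonlocal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agazzi, Bruno, Pasqualotto and Rigollet proved that smooth positive solutions of
\[
\partial_t\mu_b=\divg\bigl(\mu_b\nabla\log((\I-b^2\Delta)^{-1}\mu_b)\bigr)
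\]
on a closed connected Riemannian manifold stay within $O(b^2)$ of the heat flow in $L^1$ for all time. Their proof uses a higher-order energy, commutator estimates and a bootstrap. We derive the theorem from the maximum principle and a single relative entropy computation, in which the remainder is estimated by integration by parts and Young's inequality. The argument gives the same rate in $L^2$, holds for every $b>0$, and shows that the rate is attained by every nonconstant initial density.
\end{abstract}

\section{Introduction}

A positive solution $\mu$ of the heat equation is carried along by the vector field $-\nabla\log\mu$. Diffusion--velocity methods \cite{DM,LM} turn this observation into a deterministic particle scheme by smoothing the density inside the logarithm. This note concerns the error caused by the smoothing, when the smoothing operator is the resolvent of the Laplacian.

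\paragraph{Problem setting}
We work on a smooth closed connected Riemannian manifold $(\M,g)$ of any dimension $d$, whose volume measure $\dd x$ is scaled to have mass one. For $b>0$ we compare the solutions of
\begin{equation}\label{eq:pde}
\partial_t\mu_b=\divg(\mu_b\nabla\log u_b),
\qquad u_b:=\Kb\mu_b,\qquad \Kb:=(\I-b^2\Delta)^{-1},
\end{equation}
and of
\begin{equation}\label{eq:heat}
\partial_t\mu=\Delta\mu,
\end{equation}
both started from a smooth positive probability density $\mu_{\mathrm{in}}$.

\paragraph{Main results}
The main theorem of Agazzi, Bruno, Pasqualotto and Rigollet \cite[Theorem~2.3]{ABPR} asserts that, for small $b$,
\[
\sup_{t\ge0}\|\mu_b(t)-\mu(t)\|_{L^1}\le Cb^2 .
\]
We give a short proof of this estimate, in the slightly stronger form of Theorem~\ref{thm:main}. The only $b$-independent a priori bound that we need for \eqref{eq:pde} is $0<\mu_b\le\max\mu_{\mathrm{in}}$. All derivative bounds, uniform lower bounds and decay in time are supplied by the heat flow.

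\paragraph{Related work}
The closest work is \cite{ABPR}, which contains two arguments. The one that reaches the rate $b^2$ propagates a Sobolev norm of $u_b$ of order greater than $d/2+2$, using product, composition and commutator estimates. This is coupled, through a bootstrap, to a lower bound on $u_b$, which comes from Duhamel's formula and interpolation. The second argument \cite[Appendix~D]{ABPR} uses the relative entropy; it assumes nonnegative Ricci curvature and gives only the rate $b$. We take from \cite{ABPR} the entropy identity behind that second argument, as well as the maximum principle, and we reprove both. The new ingredient is the estimate of the remainder in the identity, Lemma~\ref{lem:remainder}.

Measuring the distance to a smooth limit by a relative entropy is a classical idea \cite{Daf,Yau}; see \cite{LT} for its use in diffusive limits. For the quadratic porous medium equation in one dimension, the exponent in a nonlocal-to-local rate was recently doubled in \cite{CGS}, by a different method based on the Wasserstein distance.

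\subsection{Structure of the paper}
The statements are in Section~\ref{sec:results} and the convergence proof is in Section~\ref{sec:proof}. To keep the note independent of the results of \cite{ABPR}, Appendix~\ref{app:wp} constructs the solution of \eqref{eq:pde} for fixed $b$. None of the estimates in the appendix is used in Section~\ref{sec:proof}.

Integrals without a domain are over $\M$, with respect to $\dd x$. Outside the appendix, constants $C$ depend only on $(\M,g)$ and $\mu_{\mathrm{in}}$.

\section{Main results}\label{sec:results}

\subsection{Setup}

\paragraph{The resolvent}
If $h$ is smooth, then so is $\Kb h$, and
\begin{equation}\label{eq:K}
\min h\le\Kb h\le\max h,\qquad \|\Kb h\|_{L^2}\le\|h\|_{L^2}.
\end{equation}
For the first property, evaluate $\Kb h-b^2\Delta\Kb h=h$ at the extrema of $\Kb h$. For the second, multiply the same equation by $\Kb h$ and integrate.

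\paragraph{Initial condition and well-posedness}
Our hypothesis is that of \cite{ABPR}.

\begin{assumption}\label{ass}
The initial datum $\mu_{\mathrm{in}}$ is a smooth probability density with $c_0:=\min\mu_{\mathrm{in}}>0$. We write $M_0:=\max\mu_{\mathrm{in}}$.
\end{assumption}

Let $\lambda_1>0$ be the spectral gap of $-\Delta$. An eigenfunction expansion shows that every Sobolev norm of $\mu(t)-1$ is $O(e^{-\lambda_1t})$. The maximum principle for \eqref{eq:heat} and Sobolev embedding therefore give
\begin{equation}\label{eq:heatbounds}
c_0\le\mu\le M_0,\qquad \|\mu(t)-1\|_{C^4}\le Ce^{-\lambda_1t}.
\end{equation}
The following qualitative statement, contained in \cite[Proposition~2.2]{ABPR} and proved in Appendix~\ref{app:wp}, serves to define $\mu_b$.

\begin{proposition}\label{prop:wp}
Under Assumption~\ref{ass}, for each $b>0$ equation \eqref{eq:pde} has exactly one positive solution $\mu_b\in C^\infty([0,\infty)\times\M)$ with $\mu_b(0)=\mu_{\mathrm{in}}$. It has mass one at all times.
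\end{proposition}

\subsection{Quantitative convergence to the heat flow}

For positive probability densities, let $\Ent(\rho\mid\mu):=\int\rho\log(\rho/\mu)$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, there is a constant $C=C(\M,g,\mu_{\mathrm{in}})$ such that, for all $b>0$ and all $t\ge0$,
\[
\Ent(\mu_b(t)\mid\mu(t))\le Cb^4
\qquad\text{and}\qquad
\|\mu_b(t)-\mu(t)\|_{L^1}\le\|\mu_b(t)-\mu(t)\|_{L^2}\le Cb^2 .
\]
\end{theorem}

An example on the circle in \cite[Section~3.4]{ABPR} shows that the exponent $2$ is optimal. Our proof yields this for all nontrivial data.

\begin{proposition}\label{prop:sharp}
If $\mu_{\mathrm{in}}$ satisfies Assumption~\ref{ass} and is not constant, then for every sufficiently small $T>0$,
\[
\liminf_{b\to0}\,b^{-2}\|\mu_b(T)-\mu(T)\|_{L^1}>0 .
\]
\end{proposition}

\paragraph{Discussion}
The relative entropy satisfies $\frac{\dd}{\dd t}\Ent\le b^2\Rem$ with an explicit remainder $\Rem$. In \cite[Appendix~D]{ABPR} the time integral of $\Rem$ is bounded by a constant, which leads to $\Ent\le Cb^2$. However, $\Rem$ vanishes when $u_b=\mu$. We show that, although $\Rem$ involves two derivatives of $u_b$, it is bounded \emph{from above} by $Ce^{-\lambda_1t}\|u_b-\mu\|_{L^2}$. The last norm is at most $C(\sqrt{\Ent}+b^2)$, and this gives $\Ent\le Cb^4$.

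The longer proof in \cite{ABPR} also provides pointwise bounds on $\nabla^2\log u_b$, which are used there for a separate theorem on particle approximation on the circle. We do not reprove those bounds or the particle theorem.

\section{Convergence to the heat equation}\label{sec:proof}

For smooth positive functions $u$ and $\mu$ on $\M$, set
\begin{equation}\label{eq:defs}
\varphi:=\log\frac u\mu,\qquad
G:=\frac{\divg(u\nabla\varphi)}{u},\qquad
\Rem(u\mid\mu):=-\int G\,\Delta u .
\end{equation}
We write $\varphi_b$ and $G_b$ when $u=u_b(t)$ and $\mu=\mu(t)$. Theorem~\ref{thm:main} follows from two lemmas. The first collects what we need from the dynamics; compare \cite[Propositions~B.3 and~D.3]{ABPR}.

\begin{lemma}[Maximum principle and entropy identity]\label{lem:entropy}
We have $0<\mu_b\le M_0$, $0<u_b\le M_0$, and
\[
\frac{\dd}{\dd t}\Ent(\mu_b\mid\mu)=-\int\mu_b|\nabla\varphi_b|^2+b^2\,\Rem(u_b\mid\mu).
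\]
\end{lemma}

The second involves neither $b$ nor time, and its right-hand side contains no derivative of $u$.

\begin{lemma}[Remainder bound]\label{lem:remainder}
For all smooth positive functions $u$ and $\mu$,
\[
\Rem(u\mid\mu)+\frac12\int uG^2
\le\|\nabla\log\mu\|_{L^\infty}^4\int\frac{(u-\mu)^2}{\mu}-\int(u-\mu)\,Q[\mu],
\]
where $Q[\mu]:=\mu^{-1}\divg\bigl(\mu\nabla(\Delta\mu/\mu)\bigr)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Ent(t):=\Ent(\mu_b(t)\mid\mu(t))$, so that $\Ent(0)=0$. By \eqref{eq:heatbounds}, both $|\nabla\log\mu|$ and $|Q[\mu]|$ are at most $Ce^{-\lambda_1t}$. Since $\mu\ge c_0$ and $|u_b-\mu|\le M_0$, the two lemmas give
\begin{equation}\label{eq:ode}
\Ent'(t)+\frac{b^2}2\int u_bG_b^2\le Cb^2e^{-\lambda_1t}\|u_b-\mu\|_{L^2}.
\end{equation}
By Taylor's formula, $s\log(s/r)-s+r\ge(s-r)^2/(2M_0)$ for $r,s\in(0,M_0]$. As $\mu_b$ and $\mu$ have the same mass, it follows that
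\begin{equation}\label{eq:coercive}
\|\mu_b-\mu\|_{L^2}^2\le2M_0\,\Ent .
\end{equation}
Moreover $u_b-\mu=\Kb(\mu_b-\mu+b^2\Delta\mu)$, so \eqref{eq:K}, \eqref{eq:heatbounds} and \eqref{eq:coercive} imply
\begin{equation}\label{eq:umu}
\|u_b-\mu\|_{L^2}\le C\bigl(\sqrt{\Ent}+b^2\bigr).
\end{equation}
Fix $T>0$ and let $S:=\max_{[0,T]}\Ent$. Inserting \eqref{eq:umu} into \eqref{eq:ode} and integrating in time, we get $S\le Cb^2(\sqrt S+b^2)$ with $C$ independent of $T$ and $b$. Hence $S\le Cb^4$. The $L^2$ bound follows from \eqref{eq:coercive}, and the $L^1$ bound from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:entropy}}

Let $\delta,T>0$, and suppose that $\mu_b-\delta t$ attains its maximum over $[0,T]\times\M$ at a point with $t>0$. At that point $\nabla\mu_b=0$, and $b^2\Delta u_b=u_b-\mu_b\le0$ by \eqref{eq:K}. Therefore
\[
\delta\le\partial_t\mu_b=\mu_b\,\Delta\log u_b\le\mu_b\frac{\Delta u_b}{u_b}\le0,
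\]
a contradiction. Letting $\delta\to0$ gives $\mu_b\le M_0$, and then $0<u_b\le M_0$ by \eqref{eq:K}.

Next, \eqref{eq:pde}, \eqref{eq:heat} and conservation of mass give
\[
\frac{\dd}{\dd t}\Ent(\mu_b\mid\mu)
=\int\log\frac{\mu_b}\mu\,\divg(\mu_b\nabla\log u_b)-\int\frac{\mu_b}\mu\,\Delta\mu
=-\int\mu_b\nabla\log\frac{\mu_b}\mu\cdot\nabla\varphi_b .
\]
Split $\log(\mu_b/\mu)=\varphi_b+\log(\mu_b/u_b)$. The first summand contributes $-\int\mu_b|\nabla\varphi_b|^2$. For the second, the relation $\mu_b=u_b-b^2\Delta u_b$ yields
\begin{equation}\label{eq:flux}
\mu_b\nabla\log\frac{\mu_b}{u_b}=u_b\nabla\frac{\mu_b}{u_b}=-b^2u_b\nabla\frac{\Delta u_b}{u_b}.
\end{equation}
Its contribution is thus $b^2\int u_b\nabla\varphi_b\cdot\nabla(\Delta u_b/u_b)=-b^2\int G_b\,\Delta u_b$. \qed

\subsection{Proof of Lemma~\ref{lem:remainder}}

Take the divergence of $\nabla u=u\nabla\varphi+e^{\varphi}\nabla\mu$ and divide by $u=e^\varphi\mu$. This gives
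\begin{equation}\label{eq:split}
\frac{\Delta u}u=G+\nabla\log\mu\cdot\nabla\varphi+\frac{\Delta\mu}\mu ,
\end{equation}
and consequently
\begin{equation}\label{eq:three}
\Rem(u\mid\mu)=-\int uG^2-\int uG\,\nabla\log\mu\cdot\nabla\varphi-\int uG\,\frac{\Delta\mu}\mu .
\end{equation}
The last term is linear in $u-\mu$, because $uG=\divg\bigl(\mu\nabla\frac{u-\mu}\mu\bigr)$. Integrating by parts twice,
\begin{equation}\label{eq:linear}
\int uG\,\frac{\Delta\mu}\mu=\int(u-\mu)\,Q[\mu].
\end{equation}
For the middle term we use
\begin{equation}\label{eq:two}
\int u|\nabla\varphi|^2=-\int uG\varphi,
\qquad
u\varphi^2\le4u\sinh^2\frac\varphi2=\frac{(u-\mu)^2}\mu ,
\end{equation}
where the first identity is an integration by parts. With $A:=\|\nabla\log\mu\|_{L^\infty}$, two applications of $xy\le\frac14x^2+y^2$ give
\begin{align*}
-\int uG\,\nabla\log\mu\cdot\nabla\varphi
&\le\frac14\int uG^2+A^2\int u|\nabla\varphi|^2
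=\frac14\int uG^2-A^2\int uG\varphi\\
&\le\frac12\int uG^2+A^4\int\frac{(u-\mu)^2}\mu .
\end{align*}
Substituting this and \eqref{eq:linear} into \eqref{eq:three} proves the lemma, and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Sharpness of the rate}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Theorem~\ref{thm:main}, \eqref{eq:umu} and \eqref{eq:ode} show that
\[
\sup_{t\ge0}\|u_b-\mu\|_{L^2}+\int_0^\infty\!\!\int u_bG_b^2\,\dd t\le Cb^2 .
\]
In view of \eqref{eq:two}, we have $\sqrt{u_b}\to\sqrt\mu$, $\sqrt{u_b}\,G_b\to0$ and $\sqrt{u_b}\,\nabla\varphi_b\to0$ in $L^2((0,T)\times\M)$ as $b\to0$. By \eqref{eq:split} and the definition of $\varphi_b$, in the same space,
\[
\sqrt{u_b}\,\frac{\Delta u_b}{u_b}\to\sqrt\mu\,\frac{\Delta\mu}\mu,
\qquad
\sqrt{u_b}\,\nabla\log u_b\to\sqrt\mu\,\nabla\log\mu .
\]
By \eqref{eq:flux}, $(\partial_t-\Delta)(\mu_b-\mu)=b^2\divg\bigl(u_b\nabla(\Delta u_b/u_b)\bigr)$. Testing against an eigenfunction $\psi$ with $-\Delta\psi=\lambda\psi$, we obtain
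\begin{align*}
\frac1{b^2}\int\psi\,\bigl(\mu_b(T)-\mu(T)\bigr)
&=\int_0^Te^{-\lambda(T-t)}\int u_b\,\frac{\Delta u_b}{u_b}\,\bigl(\Delta\psi+\nabla\log u_b\cdot\nabla\psi\bigr)\,\dd t\\
&\longrightarrow\int_0^Te^{-\lambda(T-t)}\int\psi\,\mu\,Q[\mu]\,\dd t .
\end{align*}
Suppose that $Q[\mu_{\mathrm{in}}]\equiv0$. Integrating it against $\Delta\mu_{\mathrm{in}}$ shows that $\Delta\mu_{\mathrm{in}}/\mu_{\mathrm{in}}$ is constant. The constant is zero because $\int\Delta\mu_{\mathrm{in}}=0$, so $\mu_{\mathrm{in}}$ is constant, contrary to the hypothesis. We may therefore choose $\psi$ with $\int\psi\,\mu_{\mathrm{in}}Q[\mu_{\mathrm{in}}]\ne0$. The limit above is then nonzero for all small $T>0$, and the claim follows since $\psi$ is bounded.
\end{proof}

\appendix

\section{Well-posedness for fixed \texorpdfstring{$b$}{b}}\label{app:wp}

We prove Proposition~\ref{prop:wp} by a Picard iteration whose iterates are global in time. As in the theory of the Euler equations \cite{BKM}, and as in \cite[Appendices~A and~B]{ABPR}, the growth of derivatives is controlled by a logarithmic estimate. In this appendix constants may depend on $b$, and $\|h\|_{C^k}:=\sum_{j\le k}\|\nabla^jh\|_{L^\infty}$.

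\subsection{Kernel estimates}

We use two classical linear facts. First, elliptic $W^{k+2,p}$ estimates with $p>d$ and Morrey's embedding \cite[Chapters~7 and~9]{GT} give
\begin{equation}\label{eq:elliptic}
\|\Kb h\|_{C^{k+1}}\le C_k\|h\|_{C^k},\qquad k\ge0 .
\end{equation}
Second, the heat kernel $p_s(x,y)$ is smooth and positive for $s>0$, and
\begin{equation}\label{eq:gauss}
|\nabla_x^2p_s(x,y)|\le Cs^{-1-d/2}\exp\Bigl(-\frac{\operatorname{dist}(x,y)^2}{Cs}\Bigr),\qquad0<s\le1 .
\end{equation}
This is the combination of \cite[Corollary~1.2]{Hsu} with the Gaussian upper bound of \cite{CLY}.

\begin{lemma}\label{lem:kernel}
Let $\rho$ be a smooth positive probability density, $u:=\Kb\rho$ and $f:=\log u$. Then $\Delta f\le b^{-2}$, and $u\ge\kappa$ for some $\kappa>0$ independent of $\rho$. If $k\ge1$ and $\|\rho\|_{C^{k-1}}\le R$, then, with $C=C(\M,g,b,k,R)$,
\begin{gather}
\|f\|_{C^k}+\|\Delta f\|_{C^{k-1}}\le C,\qquad
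\|f\|_{C^{k+1}}+\|\Delta f\|_{C^k}\le C\|\rho\|_{C^k},\label{eq:tame}\\
\|f\|_{C^2}\le C\log\bigl(e+\|\rho\|_{C^1}\bigr).\label{eq:log}
\end{gather}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:formulas}
u=\frac1{b^2}\int_0^\infty e^{-s/b^2}e^{s\Delta}\rho\,\dd s,
\qquad
\Delta f=\frac1{b^2}\Bigl(1-\frac\rho u\Bigr)-|\nabla f|^2 .
\end{equation}
The first formula gives $u\ge\kappa$, since $p_s$ is bounded below for $1\le s\le2$. The second gives $\Delta f\le b^{-2}$. The bounds \eqref{eq:tame} follow from the second formula, \eqref{eq:elliptic} and the chain rule: the top-order derivatives $\nabla^{k+1}u$ and $\nabla^k\rho$ enter linearly, all other factors are bounded, and $\|\rho\|_{C^k}\ge1$.

For \eqref{eq:log}, let $N:=e+\|\rho\|_{C^1}$ and write
\[
\nabla^2e^{s\Delta}\rho(x)=\int_\M\nabla_x^2p_s(x,y)\bigl(\rho(y)-\rho(x)\bigr)\,\dd y .
\]
By \eqref{eq:gauss}, the norm of this tensor is at most $C\min\{Ns^{-1/2},Rs^{-1}\}$ for $s\le1$. By the semigroup property it is at most $CR$ for $s\ge1$. Splitting the integral in \eqref{eq:formulas} at $s=N^{-2}$ and $s=1$ gives $\|\nabla^2u\|_{L^\infty}\le C\log N$, and \eqref{eq:log} follows.
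\end{proof}

\subsection{Proof of Proposition~\ref{prop:wp}}

Let $\rho_0(t):=\mu_{\mathrm{in}}$. Given $\rho_n$, set $f_n:=\log\Kb\rho_n$ and solve the linear continuity equation
\begin{equation}\label{eq:picard}
\partial_t\rho_{n+1}-\nabla f_n\cdot\nabla\rho_{n+1}=\rho_{n+1}\Delta f_n,
\qquad\rho_{n+1}(0)=\mu_{\mathrm{in}},
\end{equation}
by characteristics. Each $\rho_n$ is smooth and positive on $[0,\infty)\times\M$ and has mass one. Since $\Delta f_n\le b^{-2}$, we have $\rho_n\le M_0e^{t/b^2}$ for all $n$. We now fix $T>0$ and work on $[0,T]$, with constants that may depend on $T$ but not on $n$.

\medskip
\noindent\emph{Step 1: Bounds in $C^k$.}
Apply up to $k$ covariant derivatives to \eqref{eq:picard} and integrate along characteristics. By the Leibniz rule,
\[
\|\rho_{n+1}(t)\|_{C^k}\le\|\mu_{\mathrm{in}}\|_{C^k}
+C_k\int_0^t\Bigl(\sum_{j=0}^k\|\rho_{n+1}\|_{C^j}\|\Delta f_n\|_{C^{k-j}}
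+\sum_{j=1}^k\|\rho_{n+1}\|_{C^j}\|f_n\|_{C^{k+2-j}}\Bigr)\dd s ,
\]
where the second sum also bounds the curvature terms. Fix $m$ and let $N_k(t):=e+\max_{n\le m}\|\rho_n(t)\|_{C^k}$. For $k=1$, Lemma~\ref{lem:kernel} gives
\[
N_1(t)\le N_1(0)+C\int_0^tN_1\log N_1\,\dd s,
\]
so that $\log N_1(t)\le e^{Ct}\log N_1(0)$. If $k\ge2$ and $N_{k-1}$ is bounded independently of $m$, then \eqref{eq:tame} gives $N_k(t)\le N_k(0)+C_k\int_0^tN_k\,\dd s$. By Gr\"onwall's lemma and induction on $k$, the sequence $(\rho_n)$ is bounded in $C([0,T];C^k)$ for every $k$.

\medskip
\noindent\emph{Step 2: Convergence and uniqueness.}
Let $w_n:=\rho_{n+1}-\rho_n$ and $h_n:=f_n-f_{n-1}$. Subtracting two consecutive equations \eqref{eq:picard}, we find for $n\ge1$
\[
\frac{\dd}{\dd t}\int w_n^2=\int w_n^2\,\Delta f_n+2\int w_n\bigl(\nabla\rho_n\cdot\nabla h_n+\rho_n\Delta h_n\bigr).
\]
By \eqref{eq:formulas}, $\nabla f=\nabla u/u$ and $\Delta f$ are Lipschitz functions of $(\rho,u,\nabla u)$ on bounded sets where $u\ge\kappa$. Since $\Kb$ is bounded from $L^2$ to $H^1$, we get $\|\nabla h_n\|_{L^2}+\|\Delta h_n\|_{L^2}\le C\|w_{n-1}\|_{L^2}$. Step~1 and Gr\"onwall's lemma then yield
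\begin{equation}\label{eq:contraction}
\|w_n(t)\|_{L^2}^2\le C\int_0^t\|w_{n-1}(s)\|_{L^2}^2\,\dd s ,
\end{equation}
and hence $\|w_n(t)\|_{L^2}^2\le C(CT)^n/n!$. Thus $(\rho_n)$ converges in $C([0,T];L^2)$ and, by interpolation with Step~1, in $C([0,T];C^k)$ for every $k$ and $T$. The limit $\mu_b$ has mass one, satisfies $\Kb\mu_b\ge\kappa$, and solves \eqref{eq:pde}. The equation shows that it is smooth in time as well, and positive along characteristics.

Finally, if $w$ is the difference of two smooth positive solutions with the same initial datum, the same computation gives \eqref{eq:contraction} with $w$ on both sides. Hence $w=0$. \qed

\end{document}
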